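# A short proof of the Goodearl–Wehrung dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Wehrung proved that the dimension ranges of espaliers are exactly the continuous dimension scales, and exactly the lower subsets of certain monoids of continuous functions. They also realized these monoids by Boolean algebras, self-injective regular rings, modular lattices and AW\*-algebras. We give a short proof of all of this. It uses no transfinite lifting of chains, no representation theory of lattice-ordered groups, and no forcing.

## 1. The theorem

### Definitions

A *partial commutative monoid* has a zero and a commutative, associative partial addition: if one side of either law is defined, so is the other. Write $x\le y$ if $x+z=y$ for some $z$. A formula containing a sum asserts that the sum is defined. Lower subsets are nonempty and carry the restricted addition.

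An *espalier* is a poset $L$ with a relation $\perp$ and an equivalence relation $\sim$ satisfying the axioms below. We write $a\oplus b$ for $a\vee b$ when $a\perp b$. A family is *orthogonal* if it is bounded above and all its finite $\oplus$-sums exist. Its join is then written $\bigoplus a_i$.

- **(L1)** Every nonempty subset has an infimum.
- **(L2)** The relation $\perp$ is symmetric, and $a\perp0$. If $a\le b\perp c$, then $a\perp c$. If $a\perp a$, then $a=0$. If $\{a,b,c\}$ is bounded, $a\perp b$ and $(a\vee b)\perp c$, then $a\perp(b\vee c)$.
- **(L3)** If $a\le b$, then $b=a\oplus c$ for some $c$.
- **(L4)** If $a$ is orthogonal to every finite subsum of $\bigoplus b_i$, then $a\perp\bigoplus b_i$.
- **(L5)** If $a\sim0$, then $a=0$.
- **(L6)** If $a\sim\bigoplus b_i$, then $a=\bigoplus a_i$ with $a_i\sim b_i$.
- **(L7)** If $(a_i)$ and $(b_i)$ are orthogonal families with $a_i\sim b_i$, then $\bigoplus a_i\sim\bigoplus b_i$.
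- **(L8)** If $a=(a\wedge b)\oplus u$ and $a\vee b=b\oplus v$, then $u\sim v$.

The *dimension range* is $L/{\sim}$, with $[a]+[b]=[a\oplus b]$.

Let $S$ be a partial commutative monoid. An element $x$ is *finite* if $x+z=x$ implies $z=0$, and *idempotent* if $2x=x$. (In [GW] these are "directly finite" and "purely infinite".) Write $a\ll b$ if $a\le b$ and, for all $x$, $b\le a+x$ implies $b\le x$.

Two elements are *disjoint* if $0$ is their only common lower bound. The *polar* $X^\circ$ of $X\subseteq S$ consists of the elements disjoint from every member of $X$. For a polar $p$, put $p'=p^\circ$, and call $p$ a *projection* if $S=p+p'$. Under (M1) below, the resulting decomposition $x=px+p'x$ is unique (§2).

A *continuous dimension scale*, or briefly a *scale*, is an $S$ satisfying:

- **(M1)** The relation $\le$ is antisymmetric. If $x_0+x_1=y_0+y_1$, there are $z_{ij}$ with $x_i=z_{i0}+z_{i1}$ and $y_j=z_{0j}+z_{1j}$ (refinement).
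- **(M2)** Every nonempty subset has an infimum.
- **(M3)** For all $x,y$, some projection $p$ satisfies $px\le py$ and $p'y\le p'x$.
- **(M4)** For all $x,y$, there is a largest projection $p=[\![x\le y]\!]$ with $px\le py$.
- **(M5)** Every element is the sum of a finite element and an idempotent.
- **(M6)** If $a\ll b$ are idempotents, there is a least idempotent $x$ with $a\ll x$ and $\{x\}^\circ=\{b\}^\circ$.

For an ordinal $\gamma$, adjoin the alephs $\aleph_\alpha$ ($\alpha\le\gamma$) to $\mathbb Z^+$, $\mathbb R^+$ and $\{0\}$. This gives monoids $\mathbb Z_\gamma$, $\mathbb R_\gamma$ and $\mathbf 2_\gamma$, in which a sum involving an aleph is the maximum of its terms. In the order topology, $\mathbb R_\gamma$ is compact, its addition is continuous, and the other two monoids are closed in it. For Stonean (compact Hausdorff, extremally disconnected) spaces $\Omega_{\rm I},\Omega_{\rm II},\Omega_{\rm III}$, put
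$$F=C(\Omega_{\rm I},\mathbb Z_\gamma)\times C(\Omega_{\rm II},\mathbb R_\gamma)\times C(\Omega_{\rm III},\mathbf 2_\gamma).\tag{$*$}$$
We regard its elements as functions on the disjoint union $\Omega$ of the three spaces. For a clopen set $p$, the function $f|_p$ equals $f$ on $p$ and $0$ elsewhere.

### Statements

**Theorem 1** ([GW, Theorems A, B, C]). *For a partial commutative monoid $S$, the following are equivalent.*

*(a) $S$ is isomorphic to the dimension range of an espalier.*

*(b) $S$ is a scale.*

*(c) There is an isomorphism $d$ of $S$ onto a lower subset of a monoid $(*)$.*

*In (c), one can take $\Omega$ to be the Stone space of the Boolean algebra of projections of $S$, with $d(px)=d(x)|_p$.*

**Theorem 2** ([GW]). *Every monoid $(*)$, and every interval $[0,f]$ in it, is isomorphic to the dimension range of an espalier of each of the following kinds:*

1. *a complete Boolean algebra, with $\perp$ meaning zero meet;*
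2. *the principal right ideals of a regular right self-injective ring, with zero intersection and isomorphism;*
3. *a complete, meet-continuous, complemented modular lattice, with zero meet and projectivity by finite decomposition;*
4. *the projections of an AW\*-algebra, with orthogonality and Murray–von Neumann equivalence.*

*Every lower subset of $(*)$ is the dimension range of a lower subset of an espalier of each kind. In (4) the algebra can be chosen to be W\* if $\Omega$ is hyperstonian. Conversely, the Stone space attached by Theorem 1 to a W\*-algebra is hyperstonian.*

### Earlier work and what is new

Function-valued dimensions were constructed by Iwamura [I] for continuous geometries, and by Loomis [L], Maeda [M] and Fillmore [F] in axiomatic settings. Tomiyama [T] treated W\*-algebras, and Goodearl and Boyle [GB] treated injective modules. Among later work, Sherman [S] treats von Neumann algebras, and Foulis and Pulmannová [FP] obtain a type decomposition for generalized effect algebras. In general an infinite dimension cannot be defined by counting summands, because the count is not unique [O]. The only proof of Theorems 1 and 2 that I know is the memoir [GW].

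The theorems are due to Goodearl and Wehrung. What is new is the proof, which is simpler in five ways.

1. Infima come from one simultaneous exhaustion, modelled on Hönig's proof that the cardinals are well ordered [H]. This replaces the least differences and transfinite "trim sequences" of [GW].
2. Axiom (M6) is exchanged for an equivalent least element principle. Infinite dimensions are then ranks, obtained by repeatedly removing minimal elements.
3. Finite dimensions come from classical division with remainder, carried out inside the partial monoid. No enveloping monoid or group is needed. One argument, common to all three types, shows that the range is a lower subset.
4. We prove (a)⇒(b)⇒(c)⇒(a), so the scale axioms are never checked for function spaces.
5. All realizations come from one counting lemma and explicit examples. In [GW], cases (1) and (4) use forcing, and the authors remark that reasonable forcing-free proofs do not seem to be available. We also avoid coordinatization and the theory of normal equivalences, used there for (2) and (3).

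The short arguments for refinement and cancellation follow [GW]. So do the ideas of minimizing a cardinal invariant and of realizing large dimensions by long chains. No result of [GW] is assumed.

Sections 2–4 use only basic set theory, Stone duality, and the following fact [GJ, 6M]: a continuous map from a dense open subset of a Stonean space to a compact Hausdorff space extends continuously to the whole space. Section 5 states the classical facts it needs about the examples.

## 2. Projections and a least element principle

Assume (M1). With $0$ removed, the polars are the regular open sets of $S\setminus\{0\}$, topologized by its lower sets. So they form a complete Boolean algebra, with intersection as meet and $p'$ as complement. By refinement, polars are closed under defined sums.

Suppose $x=u+v$ with $u\in p$ and $v\in p'$. Refinement shows that $u$ is the largest element of $p$ below $x$. Hence, for projections, the map $x\mapsto px$ is well defined and additive, and $p(qx)=q(px)$ is the largest element of $p\wedge q$ below $x$. These maps are exactly the projections as defined in [GW], namely the endomorphisms $\pi$ with $x\in\pi(x)+(\pi S)^\circ$ for all $x$: take $p=(\pi S)^{\circ\circ}$.

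Call $S$ a *prescale* if it satisfies (M1), (M3), (M4), (M5), and every polar is a projection.

**Lemma 3.** *Every scale is a prescale.*

*Proof.* If $t$ is disjoint from $a$, then (M3) gives a projection $p$ with $pa=0$ and $pt=t$. Thus $\{a\}^\circ=[\![a\le0]\!]$ is a projection, say $p_a$.

Let $p=X^\circ$, where we may assume $X\ne\emptyset$, and let $x\in S$. Then $u=\inf_{a\in X}p_ax$ is the largest element of $p$ below $x$. We have $p_u'x\in\{u\}^{\circ\circ}\subseteq p$. Also $p_ux\in p'$, since any element of $p$ below $p_ux$ is both below $u$ and disjoint from $u$. ∎

Now let $S$ be a prescale. The *support* of $x$ is $s(x)=\{x\}^{\circ\circ}$, and $s(px)=p\wedge s(x)$. A *piece* of $x$ is a nonzero element $px$. By (M3) and (M4),
$$0\ne p\le[\![x\le y]\!]'\quad\Longrightarrow\quad py<px.\tag{2.1}$$

**Lemma 4.**

1. *Finite elements cancel, in equations and in inequalities. They form a lower set closed under defined sums.*
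2. *If $x\le y$ and either element is idempotent, then $x+y=y$.*
3. *If $x$ is finite, $y$ is idempotent and $s(x)\le s(y)$, then $x\le y$.*
4. *For every $x$, there is $p$ with $px$ finite and $p'x$ idempotent.*
5. *Let $a\le b$ with $a$ idempotent. Then $a\ll b$ if and only if $pa\ne pb$ whenever $0\ne p\le s(b)$.*

*Proof.* (1) Finiteness clearly passes to smaller elements. Let $c$ be finite, and refine $c+x=c+y$ as
$$c=t+u=t+v,\qquad x=v+w,\qquad y=u+w.$$
If $pv=pu+z$, then $pc=pc+z$, so $z=0$. By symmetry and (M3), $u=v$, and so $x=y$. The remaining assertions follow from this cancellation.

(2) If $2x=x$ and $y=x+z$, then $y=2x+z=x+y$. If $2y=y$, then $y\le x+y\le2y=y$.

(3) Choose $p$ with $py\le px$ and $p'x\le p'y$. Then $py$ is finite and idempotent, hence zero. So $px=0$ and $x\le y$.

(4) Write $x=u+v$ with $u$ finite and $v$ idempotent, and take $p=s(v)'$. Then $px=pu$, and $p'x=p'u+v=v$ by (3) and (2).

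(5) If $a\ll b$ and $pa=pb$, then $b\le a+p'b$, so $b\le p'b$ and $pb=0$. Conversely, assume the condition, and let $b\le a+x$. Choose $p$ with $px\le pa$ and $p'a\le p'x$. By (2), $pb\le pa$ and $p'b\le p'x$. The first inequality forces $pb=0$, so $b\le x$. ∎

Call a set $X$ of nonzero idempotents *hereditary* if it contains all pieces of its members. Call $h\in X$ *locally minimal* if every member of $X$ below $h$ is a piece of $h$. Pieces of such an $h$ are again locally minimal, and
$$x\in X,\quad s(h)\le s(x)\quad\Longrightarrow\quad h\le x.\tag{2.2}$$
Indeed, $px\le ph$ forces $px=ph$, so (M3) applies. Our least element principle is:

**(W)** *Every nonempty hereditary set has a locally minimal member.*

**Lemma 5.** *In a prescale satisfying (M2), axiom (M6) is equivalent to (W).*

*Proof.* An infimum $a$ of idempotents is idempotent, since $2a$ is again a lower bound.

Assume (M6). Let $X$ be hereditary and fix $b\in X$. For $x\in X$ with $x\le b$, put $\bar x=x+s(x)'b$, an idempotent with support $s(b)$. Let $a$ be the infimum of the $\bar x$.

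If $a\ll\bar x$ for every $x$, the least element $c$ supplied by (M6) satisfies $a\ll c\le a$. This gives $c=0$, although $s(c)=s(b)$. So by Lemma 4(5), $pa=p\bar x$ for some $x$ and some $0\ne p\le s(b)$. After shrinking $p$, the element $h=pa$ is a piece of $x$ or of $b$, and hence lies in $X$. If $y\in X$ and $y\le h$, then $s(y)h\le s(y)\bar y=y$. So $h$ is locally minimal.

Assume (W). Let $Y$ be the set of idempotents considered in (M6), and put $m=\inf Y$, so that $a\le m\le b$. Given $0\ne q\le s(b)$, apply (W) to the pieces of the elements $qy$, $y\in Y$. By (2.2), some $py$ with $0\ne p\le q$ is a lower bound of $Y$. Thus $pm=py\ne pa$, and so $qm\ne qa$. It follows that $s(m)=s(b)$ and $a\ll m$, that is, $m\in Y$. ∎

## 3. Dimension ranges are scales

Let $L$ be an espalier and $S=L/{\sim}$. Define $\sum[a_i]=[\bigoplus a_i]$ for orthogonal families. This is well defined by (L7), and by (L6) every representative of the sum splits accordingly. By (L2), (L4) and (L6), terms may be regrouped or split further. So $S$ is a partial commutative monoid, and decreasing the terms of a sum gives a defined, smaller sum. Also, $[a]\le[b]$ exactly when $a$ is equivalent to an element below $b$. Write $\kappa x$ for a sum of $\kappa$ copies of $x$.

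**Lemma 6 (exhaustion).** *Let $(x_i)$ be a nonempty family in $S$, and let $Y\subseteq S$. We can write $x_i=c+w_i$, where $c$ is a sum of nonzero members of $Y$, and no nonzero member of $Y$ lies below every $w_i$.*

*Proof.* Choose representatives $a_i$. Consider tuples $(t_i)$ with $t_i\le a_i$ whose entries all represent the same nonzero member of $Y$. By Zorn's lemma, there is a maximal set of tuples that is orthogonal in each coordinate. The sums in the different coordinates have the same class $c$. Let $w_i$ be the class of a complement of the $i$th sum in $a_i$. A nonzero member of $Y$ below all the $w_i$ would supply one more tuple. ∎

**Axiom (M1).** If $x+z=x$, then repeatedly splitting a representative of $x$ gives $\aleph_0z\le x$. The converse holds because $\aleph_0z+z=\aleph_0z$. Hence $x+y+z=x$ implies $x+y=x$, which is antisymmetry.

For refinement, let $c=a\oplus a_1=b\oplus b_1$, and write
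$$a=(a\wedge b)\oplus u,\qquad b=(a\wedge b)\oplus v,\qquad c=(a\vee b)\oplus w.$$
By (L8), any two $\oplus$-complements of an element in $c$ are equivalent. Using (L8) again, $[a_1]=[v]+[w]$ and $[b_1]=[u]+[w]$. So $[a\wedge b],[u],[v],[w]$ give a refinement.

**Polars are closed under arbitrary sums.** First observe that
$$t\le a\vee b,\quad t\wedge a=0\quad\Longrightarrow\quad[t]\le[b].\tag{3.1}$$
To see this, write $a\vee t=a\oplus v$ and $a\vee b=a\oplus v\oplus w$. By (L8), $t\sim v$, and $v\oplus w$ is equivalent to an element below $b$.

Now let $b=\bigoplus b_i$ with all $[b_i]\in X^\circ$. Suppose $t\le b$ and $[t]\le x\in X$. For a finite subsum $c$, write $t\vee c=v\oplus c$ and $t\vee v=v\oplus u$. Then $u$ lies below both $v\vee t$ and $v\vee c$, so (3.1) gives $[u]\le[t]$ and $[u]\le[c]$. Since $[c]\in X^\circ$, we get $u=0$. Hence $t\le v\perp c$. By (L4), $t\perp b$, so $t=0$. Thus $[b]\in X^\circ$.

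**Every polar $p$ is a projection.** Exhaust a single element $x$ with $Y=p$. The sum lies in $p$ and the remainder lies in $p'$. The preceding step also shows that projections commute with arbitrary sums.

**Axiom (M3).** Lemma 6 with $Y=S$ gives $x=c+u$ and $y=c+v$ with $u,v$ disjoint. Take $p=s(v)$.

**Axiom (M4).** Take a maximal disjoint family of nonzero projections $p_i$ with $p_ix\le p_iy$, and let $p=\bigvee p_i$. For any $z$, exhausting $pz$ by members of $\bigcup p_i$ leaves no remainder. Regrouping gives $pz=\sum p_iz$. Hence $px\le py$, and maximality makes $p$ the largest such projection.

**Axiom (M5).** Exhaust $x$ by idempotents. Their sum is idempotent. The remainder $w$ is finite, because $w+z=w$ puts the idempotent $\aleph_0z$ below $w$.

Thus $S$ is a prescale.

**Axiom (M2).** Write $x_i=c+w_i$ by Lemma 6 with $Y=S$. We claim that $c=\inf x_i$. Suppose $y\le x_i$ for all $i$, but $y\not\le c$. Choose $0\ne p\le[\![y\le c]\!]'$ with $pc$ finite or idempotent. By (2.1), $py=pc+z$ with $z\ne0$. Also $py\le pc+pw_i$ for all $i$.

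If $pc$ is finite, then $z\le w_i$ for all $i$. If $pc$ is idempotent, then $pc\ll py$ by (2.1) and Lemma 4(5), so $py\le w_i$ for all $i$. Both conclusions contradict the choice of the $w_i$.

**Principle (W).** Let $X$ be nonempty and hereditary. For $x\in X$, let $\nu(x)$ be the least cardinal $\kappa$ such that no piece $y$ of $x$ satisfies $\kappa y\le y$. Any $\kappa>|L|$ has this property, and the property passes to larger cardinals. Choose $h\in X$ with $\nu(h)$ least.

Suppose $x\in X$ lies below $h$ but is not a piece of $h$. Passing to a piece of $x$, we may assume $s(x)\le[\![h\le x]\!]'$. Exhaustion gives $h=\kappa x+w$ with $\kappa\ge1$ and $x\not\le w$. Put $p=[\![x\le w]\!]'$. Then $0\ne p\le s(x)$, and $px$ absorbs $pw$. So
$$ph=\kappa(px).$$
For $0\ne q\le p$, we have $\kappa(qx)=qh\not\le qx$. Hence $\kappa$ is infinite and $\nu(px)\le\kappa$. But $\kappa^2=\kappa$ gives $\kappa(ph)=ph$, so $\kappa<\nu(h)$. This contradicts the choice of $h$.

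By Lemma 5, $S$ is a scale. This proves (a)⇒(b).

## 4. Representing a scale

Let $S$ be a scale. Identify its projections with the clopen subsets of their Stone space $\Omega$, which is Stonean by Lemma 3. A relation holds *near* $\omega\in\Omega$ if it holds after applying some projection containing $\omega$ to each term.

Call $e$ *multiple-free* if $2z\le e$ implies $z=0$. Such an element is finite, since $e+z=e$ gives $2z\le e$. Define
$$\Omega_{\rm I}=\{\text{multiple-free elements}\}^{\circ\circ},\qquad \Omega_{\rm III}=\{\text{finite elements}\}^\circ,$$
and let $\Omega_{\rm II}$ be the rest of $\Omega$.

Choose a maximal disjoint family of nonzero finite elements, each either multiple-free or supported in $\Omega_{\rm II}$. Call its members *units*. Their supports, together with $\Omega_{\rm III}$, make up a dense open set $U$.

### 4.1. Finite dimensions

**Lemma 7.** *Let $u$ be finite.*

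1. *If $kz\le u$ for all integers $k\ge0$, then $z=0$.*
2. *If $s(u)\le\Omega_{\rm II}$, then $u=2h$ for some $h$.*

*Proof.* Bounded suprema exist by (M2).

(1) Write $h=\sup_k kz=z+h_1$. Cancelling $z$ gives $kz\le h_1$ for all $k$. So $h=h_1$, and $z=0$.

(2) For $x\le u$, define $x^*$ by $x+x^*=u$. This is an order-reversing involution of $[0,u]$. Put $X=\{x:2x\le u\}$ and $h=\sup X$. By (M3), all $x,y\in X$ satisfy $x+y\le u$, that is, $x\le y^*$. Hence $h\le y^*$ and $y\le h^*$ for all $y\in X$, so $h\le h^*$.

Write $u=2h+w$. If $w\ne0$, then $w$ is not multiple-free, so $2z\le w$ for some $z\ne0$. Then $h+z\in X$, which contradicts the finiteness of $h$. ∎

For finite $u$, arbitrary $x$ and $\omega\in s(u)$, put
$$N_u(x)(\omega)=\sup\{k\in\mathbb Z^+:ku\le x\text{ near }\omega\}.$$
Suppose this is an integer $k$. Then $x=ku+w$ near $\omega$, with $\omega\notin[\![u\le w]\!]$. So $w\le u$ near $\omega$, and cancellation shows that $N_u(x)=k$ on a neighbourhood of $\omega$. Since $N_u(x)$ is also lower semicontinuous, it is continuous into $\mathbb Z^+\cup\{\infty\}$. Adding two such divisions and cancelling gives
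$$N_u(x)+N_u(y)\le N_u(x+y)\le N_u(x)+N_u(y)+2.\tag{4.1}$$

Define $\delta(x):U\to[0,\infty]$ as follows. On $\Omega_{\rm III}$, put $\delta(x)=0$. On the support of a unit $e$, there are two cases.

*If $e$ is multiple-free,* put $\delta(x)=N_e(x)$. Here the remainder $w$ vanishes near $\omega$. Indeed, near $\omega$ we have $e=w+w_1$ with $w,w_1$ disjoint, and $\omega\in s(w_1)$ because $\omega\notin[\![e\le w]\!]$. So $\delta$ is additive on $s(e)$.

*If $s(e)\le\Omega_{\rm II}$,* choose $e_0=e$ and $e_n=2e_{n+1}$. Then $2N_{e_n}\le N_{e_{n+1}}\le2N_{e_n}+1$. Hence
$$\delta(x)=\lim_n2^{-n}N_{e_n}(x)$$
is a uniform increasing limit, and so is continuous. It is additive by (4.1).

In all cases $\delta(px)=\delta(x)|_p$, and $\delta(e)=1$ on $s(e)$. Moreover:

**(4.2)** *If $x$ is finite, then $\delta(x)<\infty$ on a dense open set, and $\delta(x)=0$ only if $x=0$.*

For the first assertion, suppose $\delta(x)=\infty$ on a clopen set $p\le s(e)$. Compactness gives $k(pe)\le x$ for all $k$, so $p=0$ by Lemma 7(1).

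For the second, suppose $\delta(x)=0$. For a multiple-free unit $e$, the remainders vanish, so $s(e)x=0$. For any other unit, $s(e)x\le e_n$ for all $n$, so again $s(e)x=0$ by Lemma 7(1). Thus $s(x)$ misses $U$, and $x=0$.

### 4.2. Infinite dimensions

Define hereditary sets recursively:

- $X_\alpha$ consists of the nonzero idempotents with no piece in $\bigcup_{\beta<\alpha}H_\beta$;
- $H_\alpha$ consists of the locally minimal members of $X_\alpha$.

Applying (W) to the members of $X_\alpha$ below a given one shows:

**(4.3)** *Every member of $X_\alpha$ lies above a member of $H_\alpha$.*

The $H_\alpha$ are pairwise disjoint sets, so $H_\gamma$, and hence $X_\gamma$, is empty for some $\gamma$. Thus every nonzero idempotent has a piece in some $H_\alpha$ with $\alpha<\gamma$. Since the $X_\alpha$ decrease, (2.2) gives:

**(4.4)** *If $x\in H_\alpha$ and $y\in H_\beta$ have the same support, then $x\le y$ if and only if $\alpha\le\beta$.*

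### 4.3. The isomorphism

Identify $\infty$ with $\aleph_0$. Call a nonzero projection $p$ *good* for $x$ if it lies in $\Omega_{\rm III}$ or in the support of a unit, and one of the following holds:

- $px$ is finite. Then put $d(x)=\delta(x)$ on $p$.
- $p\le s(x)$ and $px\in H_\alpha$. Then put $d(x)=\aleph_\alpha$ on $p$.

Goodness passes to smaller nonzero projections, and the definitions agree on overlaps. By Lemma 4(4) and §4.2, the good projections have dense union. So $d(x)$ extends continuously to an element of $F$. Clearly $d(px)=d(x)|_p$. In the rest of this section, inequalities between functions are pointwise.

**Step 1: $d$ is additive.** By continuity, (M3) and symmetry, it suffices to work on a projection $p$ that is good for $x$ and $y$ and satisfies $px\le py$. If $py$ is finite, use the additivity of $\delta$. If $py\in H_\beta$, then $p(x+y)=py$, and $d(x)\le\aleph_\beta=d(y)$ on $p$.

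**Step 2: $d(x)\le d(y)$ implies $x\le y$.** Otherwise, choose $p\le[\![x\le y]\!]'$ good for both. Then $px=py+z$ with $z\ne0$. If $px$ is finite, (4.2) gives $\delta(z)=0$ and then $z=0$. If $px\in H_\alpha$, then $py$ is not finite by (4.2), so $py\in H_\beta$ with $\beta\ge\alpha$. This gives $px\le py$. Both cases are contradictory.

**Step 3: $d(x)+d(y)=d(z)$ implies $x+y=z$.** By Steps 1 and 2, we need only show that $x+y$ is defined. Write $z=x+w$, and choose $p$ with $px$ finite and $p'x$ idempotent. On a dense subset of $p$ we can cancel $d(x)$, so $py\le pw$. Also $p'y\le p'z=p'x+p'z$. Hence $x+y$ is defined and lies below $z$.

**Step 4: constant values are attained locally.** The *levels* on $\Omega_{\rm I}$ and $\Omega_{\rm III}$ are all the elements of $\mathbb Z_\gamma$ and $\mathbf2_\gamma$, respectively. The levels on $\Omega_{\rm II}$ are the dyadic rationals and alephs in $\mathbb R_\gamma$.

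*If $t$ is a level and $t\le d(b)$ on a nonzero $p\le\Omega_J$, then $d(y)=t|_q$ for some $y$ and some $0\ne q\le p$.*

If $t=0$, take $y=0$. If $d(b)=t$ throughout $p$, take $y=pb$. Otherwise, shrink $p$ so that it is good for $b$ and $0<t<d(b)$ on it.

If $t=\aleph_\alpha$, then $pb\in X_\alpha$, and (4.3) supplies $y$. If $t$ is real, then $p\le s(e)$ for a unit $e$, and $\delta(b)>t$ on $p$. (When $pb$ is idempotent, $\delta(b)=\infty$ there by Lemma 4(3).) By the definition of $\delta$, for a suitable $q$ the element $y=t(qe)$ is defined if $e$ is multiple-free. In the other case, $y=(2^nt)(qe_n)$ is defined for a suitable $q$ and large $n$. In both cases $d(y)=t|_q$.

**Step 5: the range is a lower subset.** We first note a separation property. If $g,h\in F$ and $g<h$ somewhere, then there are levels $t_1,t_2$ with
$$g\le t_1<t_2\le h$$
on some nonzero $p\le\Omega_J$. If $g$ is real at a point of $\Omega_{\rm II}\cap\{g<h\}$, use two dyadic rationals. Otherwise, both functions take values in a well-ordered set on $\{g<h\}$. A continuous function into a well-ordered set attains its minimum on an open set, so we can shrink the domain until both functions are constant.

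Now let $f\in F$ and $f\le d(b)$. By Step 2, the set $Y=\{z:d(z)\le f\}$ is bounded by $b$. Put $x=\sup Y$.

If $d(x)<f$ somewhere, choose $d(x)\le t_1<t_2\le f$ on $p$. Step 4 gives $y$ with $d(y)=t_2|_q$. Then $y\in Y$ but $y\not\le x$, which is impossible.

If $f<d(x)$ somewhere, choose $f\le t_1<t_2\le d(x)$ on $p$. Step 4 gives $y$ with $d(y)=t_1|_q$, and $y<qx$ by Step 2. Then $y+q'x$ is an upper bound of $Y$ strictly below $x$, which is also impossible.

Thus $d(x)=f$. The range is therefore closed downward in the pointwise order, and hence in the algebraic order. This proves (b)⇒(c) and the last sentence of Theorem 1.

## 5. Realization

Dimension ranges commute with finite products. If $T$ is a lower subset of $L/{\sim}$, then $\{a:[a]\in T\}$ is an espalier with dimension range $T$. The interval $[0,a]$ of $L$ is an espalier with dimension range $[0,[a]]$.

Each of the four kinds in Theorem 2 is closed under finite products and such intervals; for (2), see §5.4. It therefore suffices to realize each factor of $(*)$ as a lower subset of a dimension range. This also proves (c)⇒(a).

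Fix a nonempty Stonean space $\Omega$.

### 5.1. Recognition

Call a family of nonzero elements of a scale *dense* if every nonzero element lies above one of them. We identify Stone spaces by the following test.

**(5.1)** *Let $(y_i)$ be a dense family, and let $(c_i)$ run through the nonzero elements of a complete Boolean algebra $B$, with repetitions allowed. Suppose $y_i,y_j$ are disjoint exactly when $c_i\wedge c_j=0$. Then the algebra of projections is isomorphic to $B$.*

Indeed, $s(y_i)\le s(y_j)$ and $c_i\le c_j$ both say that every $y_k$ disjoint from $y_j$ is disjoint from $y_i$. So the two complete Boolean algebras have isomorphic dense subsets.

A scale has *type $J$* if its whole Stone space is its part $\Omega_J$. A scale with largest element $e$ has:

- type I if $e$ is multiple-free;
- type II if $e$ is finite and divisible by every positive integer;
- type III if its nonzero idempotents are dense.

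For the second test, a nonempty $\Omega_{\rm I}$ would contain a point where $d(e)$ is a positive integer divisible by every positive integer.

A *tower* is a family of espaliers $L_\kappa$, indexed by the cardinals $\kappa\ge1$, with two properties. First, $L_\kappa$ has a largest element $\bigoplus_{\xi<\kappa}a_\xi$, with all $a_\xi$ equivalent. Second, for $1\le\lambda\le\kappa$, the interval below $\bigoplus_{\xi<\lambda}a_\xi$ is isomorphic to $L_\lambda$.

**Lemma 8.** *Suppose that in a tower, $L_1/{\sim}$ has Stone space $\Omega$ and type I, II or III. Then for every $\gamma$, some $L_\kappa/{\sim}$ has a lower subset isomorphic to $C(\Omega,\mathbb Z_\gamma)$, $C(\Omega,\mathbb R_\gamma)$ or $C(\Omega,\mathbf2_\gamma)$, respectively.*

*Proof.* Choose increasing infinite cardinals $\lambda_\alpha$ ($\alpha\le\gamma$) with $\lambda_\beta>|L_{\lambda_\alpha}|$ for $\alpha<\beta$. Work in $L_\kappa/{\sim}$ with $\kappa=\lambda_\gamma$, and put $e=[a_0]$. The largest element is $\kappa e$, so $s(e)=1$. Hence the nonzero elements below $e$ are dense, and the Stone space and type are those of $L_1/{\sim}$.

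The idempotents $x_\alpha=\lambda_\alpha e$ have full support. For $\alpha<\beta$ and $p\ne0$, counting elements gives $px_\beta=\lambda_\beta(pe)\not\le x_\alpha$. It follows by induction that $d(x_\beta)\ge\aleph_\beta$. For otherwise $d(x_\beta)=\aleph_\alpha\le d(x_\alpha)$ on some $p\ne0$, with $\alpha<\beta$. So the range of $d$ contains all the required functions. ∎

### 5.2. AW\*-algebras and W\*-algebras

We use the following classical facts.

- The projections of an AW\*-algebra satisfy (L1)–(L8). Two of them have nonzero equivalent subprojections exactly when their central covers meet. Corners, and commutants of self-adjoint subsets, are AW\*-algebras [B].
- Call a subset of $\Omega$ *measurable* if it has the Baire property, and read "a.e." as "off a meagre set". Then $Z=C(\Omega,\mathbb C)$ is the algebra of bounded measurable functions modulo equality a.e. Bounded countable suprema of real functions are computed pointwise a.e. The algebra $Z$ is W\* exactly when $\Omega$ is hyperstonian [D].
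- Let $\ell^2(I,Z)$ be the Hilbert $Z$-module of families $(z_i)$ for which the finite sums of the $|z_i|^2$ are bounded. Its bounded $Z$-linear operators have adjoints and form a type I AW\*-algebra with centre $Z$ [K2]. A type I AW\*-algebra with W\* centre is W\* [K1].

By (5.1), the Stone space of the dimension range of an AW\*-algebra is the spectrum of its centre. This proves the last sentence of Theorem 2.

Let $M\subseteq B(\ell^2)$ be a von Neumann algebra. Its commutant $M'$ acts on $\ell^2(\kappa\times\mathbb N,Z)$ through the second index. Let $A_\kappa$ be the commutant of this action. It is an AW\*-algebra, and is W\* if $\Omega$ is hyperstonian. It contains the matrix units for the first index, and its corner on the first $\lambda$ indices is $A_\lambda$. So the projection lattices form a tower.

The algebra $A_1$ consists of the bounded maps $\Omega\to M$ with measurable matrix entries, modulo equality a.e. To see this standard description, note that an operator on $\ell^2(\mathbb N,Z)$ is determined by its countably many matrix entries. Testing on finitely supported vectors with complex rational entries shows that its norm bound holds pointwise a.e. Commuting with a countable generating set of $M'$ means taking values in $M$ a.e. Conversely, every such map acts pointwise on the module.

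If $M$ is a factor, commuting with countably many generators of $M$ shows that $A_1$ has centre $Z$. It remains to obtain the three types.

*Type I.* Take $M=\mathbb C1$, so that $A_1=Z$.

*Type II.* Take a $\mathrm{II}_1$ factor $M$. Its trace, applied pointwise, gives a faithful trace $A_1\to Z$, so $[1]$ is finite. Constant projections divide $[1]$ by every positive integer.

*Type III.* Take a type III factor $M$. The map $v\mapsto vv^*$ sends its isometries onto its nonzero projections. It is continuous for the Polish strong\* topology on the unit ball. By the Jankov–von Neumann theorem, it has a right inverse measurable for the $\sigma$-algebra generated by analytic sets [Ke, 18.1].

Sets with the Baire property are closed under the Suslin operation [Ke, 29.14], so composing with this right inverse preserves measurability. Hence every projection $e\in A_1$ is equivalent to the central indicator of $\{\omega:e(\omega)\ne0\}$. Since $[1]=2[1]$ in $M$, every class is idempotent.

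Lemma 8 now gives kind (4), including the W\* assertion.

The remaining kinds need one more fact. If $M$ has a faithful normal tracial state, write $\tau:A_1\to Z$ for its pointwise extension.

**Lemma 9.** *If $X$ is an upward directed set of projections in $A_1$, then $\tau(\bigvee X)=\bigvee\tau(X)$.*

*Proof.* Let $f=\bigvee\tau(X)$, computed in $Z$. For each $n\ge1$, choose disjoint clopen sets $p_i$ with dense union, and $x_i\in X$ with $\tau(x_i)>f-1/n$ on $p_i$. Let $b_n$ equal $x_i$ on $p_i$ and $0$ elsewhere. It is measurable, because a union of meagre sets lying in disjoint open sets is meagre. Let $b$ be the pointwise join of the $b_n$, which is the support of $\sum2^{-n}b_n$. Then $\tau(b)\ge f$.

For $x\in X$, the projection $x\vee b_1\vee\dots\vee b_n$ lies below a member of $X$ locally on a dense open set. So its trace is at most $f$. Pointwise normality gives $\tau(x\vee b)\le f\le\tau(b)$. Thus $x\le b$ and $\tau(b)=f$, which proves the lemma. ∎

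### 5.3. Boolean algebras

Let a group $G$ act on a complete Boolean algebra $D$. Put $a\sim b$ if there are partitions $a=\bigvee a_i$ and $b=\bigvee g_ia_i$ with $g_i\in G$. Common refinement of partitions gives transitivity and (L6). The other espalier axioms are immediate.

The algebras $D^\kappa$, with groups $G\times\mathrm{Sym}(\kappa)$, form a tower, because each part of a partition can be cut into single coordinates. Applying (5.1) to $a\mapsto\bigvee_{g\in G}ga$ identifies the projections of $D/{\sim}$ with the fixed algebra $D^G$. In each example below, $D^G$ is the clopen algebra of $\Omega$.

*Type I.* Take $D$ to be the clopen algebra of $\Omega$, with $G$ trivial.

*Type II.* Take the projections of $A_1$ for $M=L^\infty(\mathbb R/\mathbb Z)$, with $G=\mathbb Q/\mathbb Z$ acting by rotations. This group is countable and acts ergodically, so fixed elements are scalar a.e. By Lemma 9, equivalent elements have equal trace, so $[1]$ is finite. Arcs divide it by every positive integer.

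*Type III.* Take the regular open algebra of $\Omega\times\mathbb R$, with the affine group acting on $\mathbb R$. Rectangles $p\times(s,t)$ are dense, and each is equivalent to both of its halves.

This gives kind (1).

### 5.4. Self-injective regular rings

We use these standard facts about a nonsingular injective module $E$ [GB, G].

- Each submodule $N$ has a unique injective hull $\overline N$ in $E$.
- The direct summands form a complete, meet-continuous, complemented modular lattice. Meets are intersections, finite joins are sums, and arbitrary joins are hulls of sums.
- The ring $\mathrm{End}(E)$ is regular and right self-injective. Its lattice of principal right ideals is isomorphic to the lattice of summands of $E$, with the isomorphism relations corresponding.

The summands form an espalier: (L4) is meet-continuity, (L7) is uniqueness of injective hulls, and (L8) is the second isomorphism theorem. The other axioms are immediate. An interval $[0,N]$ is again of the same kind.

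Take $A=A_1$ for each of the three factors in §5.2. Its right annihilators are direct summands, so $A_A$ is nonsingular. The injective hulls of the free modules $A^{(\kappa)}$ give a tower.

By spectral theory, every nonzero right ideal of $A$ contains a nonzero projection. So the classes $[\overline{eA}]$, for nonzero projections $e$, are dense. Two of them are disjoint exactly when the central covers are disjoint. By (5.1), the Stone space is $\Omega$.

*Type I.* Here $A=Z$. Isomorphic ideals $I,J$ with $I\cap J=0$ satisfy $IJ=0$, hence $J^2=0$, hence $J=0$. So $[\overline A]$ is multiple-free.

*Type III.* Here $eA\cong eA\oplus eA$ for every projection $e$, so idempotents are dense.

*Type II.* The class $[\overline A]$ is divisible by every positive integer. Its finiteness is known from the theory of maximal quotient rings of finite AW\*-algebras, but there is a short direct proof.

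Suppose it is not finite. Then there is an embedding $\varphi:A\oplus N\to\overline A$ with $0\ne N\subseteq\overline A$. Choose a nonzero projection $g\in N\cap A$ with $\varphi(0,g)\in A$. The right ideal $I=\{a:\varphi(a,0)\in A\}$ is essential. Hence a maximal orthogonal family of nonzero projections in $I$ has join $1$.

Let $e$ be a finite sum from this family. The row $z=(\varphi(e,0),\varphi(0,g))$ has the same right annihilator as $\mathrm{diag}(e,g)$. Applying this to the pointwise kernel projection of $z$ shows that the right support of $z$ is $\mathrm{diag}(e,g)$ a.e. Its left support lies under a single copy of $1$. The two supports are pointwise equivalent, so $\tau(e)+\tau(g)\le1$. Lemma 9 now gives $\tau(g)=0$, a contradiction.

This gives kind (2).

### 5.5. Modular lattices

Elements $X,Y$ are *perspective* if $X\oplus V=Y\oplus V$ for some $V$. They are *projective by finite decomposition* if they have finite decompositions whose corresponding terms are joined by chains of perspectivities. We show that, for summands of a nonsingular injective module, this relation is isomorphism. Every espalier of kind (2) is then of kind (3).

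Perspective summands are isomorphic. Isomorphic summands with zero intersection are perspective, using the graph of an isomorphism as $V$.

Now let $X\cong Y$. By (M5), write $X\cap Y=W_0\oplus W_1\oplus W_2$, where $[W_0]$ is finite and $W_1\cong W_2\cong W_1\oplus W_2$. Choose complements $X_1,Y_1$ of $X\cap Y$ in $X,Y$. Then
$$X=W_0\oplus W_2\oplus(W_1\oplus X_1),\qquad Y=W_0\oplus W_1\oplus(W_2\oplus Y_1).$$
Cancelling $[W_0]$ gives $W_1\oplus X_1\cong W_2\oplus Y_1$. So corresponding terms are either equal, or isomorphic with zero intersection. In both cases they are perspective.

This completes the proof of Theorems 1 and 2. ∎
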